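\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
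\newcommand{\cX}{{\mathcal X}}
\newcommand{\tB}{\tilde B}
\newcommand{\tG}{\tilde G}
\newcommand{\tX}{\tilde X}
\newcommand{\tLambda}{\tilde\Lambda}

\begin{document}

\title{The moduli space of stable spherical varieties as a torus quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev and Brion showed that the multiplicity-free stable spherical
varieties over a projective space have a projective coarse moduli space.
We give a short proof of this theorem. The moduli space is obtained by
dividing projective invariant Hilbert schemes by tori, in the sense of
geometric invariant theory, and stability is checked by fitting a cube
into a weight polytope. Existence, properness and projectivity thus come
in one step. Boundedness is deduced from the finite generation of
covariants. The proof uses no one-parameter degenerations, no ramified
covers, and no rigidity theorem for spherical varieties.
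\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper is concerned with the moduli space of stable spherical
varieties, constructed by Alexeev and Brion in \cite{AB} after the toric
and reductive cases had been treated in \cite{Al,AB-I,AB-II}. One fixes a
connected reductive group $G$ over an algebraically closed field of
characteristic zero, a finite-dimensional $G$-module $V$, and a group
$\Gamma$ of weights of $\bG_m\times G$. The objects to be classified are
finite equivariant morphisms $X\to\bP(V)$, where $X$ is glued from
spherical varieties whose weight groups are direct summands of $\Gamma$.
The main theorem of \cite{AB} (Theorem 4.1.1 and Section 4.2 there) reads:

\medskip
\noindent
\emph{The functor of multiplicity-free stable spherical varieties over
$\bP(V)$ with weights in $\Gamma$ is coarsely represented by a projective
scheme.}
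\medskip

The original proof has three parts. Boundedness is derived from the
finiteness of spherical subvarieties of a module up to automorphisms
\cite[Section 3]{AB-III}, which rests on equivariant resolution of
singularities and on Knop's vanishing theorem \cite{Kn}. Next, a
quasiprojective moduli scheme is built from an invariant Hilbert scheme,
by extracting roots of sections on ramified covers of the base. Finally,
the valuative criterion is verified. This requires the generic
isotriviality of families of spherical varieties (a second use of the
finiteness theorem), a description of their one-parameter degenerations,
and the gluing of the limits of irreducible components.

A more general framework is provided by the branchvarieties of Alexeev and
Knutson \cite{AK}. There, Kleiman's boundedness theorem, the valuative
criterion and the Keel--Mori theorem produce a proper algebraic space. Its
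projectivity is a separate problem, solved in \cite{HFJR} for
equidimensional branchvarieties in characteristic zero.

Here we prove the above theorem, as stated and over arbitrary Noetherian
bases, by means of two elementary arguments. The first one (Proposition
\ref{bounded}) starts from generators of the algebra of covariants of $V$.
It yields finitely many weights which suffice both to generate all section
rings and to test their reducedness. Adjoining one simple module of
variables for each of these weights, we obtain a projective invariant
Hilbert scheme $Z$, on which a torus $H$ acts by rescaling the new
variables. In general $Z$ has many unwanted points, at which the algebra is
not reduced, or not finite over $\Sym(V^*)$. The second argument (Section
\ref{stability}) gives a linearization for which these points are
unstable, while the points that we want are stable. The quotient is then
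projective by construction, and no limit has to be computed.

No result of \cite{AB} is used. We quote classical invariant theory, the
vanishing of higher cohomology on a spherical variety, and the existence
of invariant Hilbert schemes, all of which are inputs to \cite{AB} as well.
To these we add only the projectivity of the Hilbert scheme for a positive
grading, and Mumford's quotient by a torus. The statements are collected
in Section 1.

Several ideas are borrowed. The translation into algebras with saturated
weight sets is due to Alexeev and Brion, as is the Mayer--Vietoris argument
behind it \cite[Sections 2.1, 2.2]{AB}; in Section 2 we prove what we need
directly, without the structure theory of stable toric varieties.
Enlarging $V$ in order to reach an invariant Hilbert scheme is also their
idea. The description of moment polytopes by generating covariants goes
back to \cite{Br-I}; see also \cite[Proposition 2.10]{Wa}. Twisting an
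ample sheaf by a high power of a semi-ample one is a standard device of
relative invariant theory \cite{Re}, and deducing reducedness from
semistability is familiar from the moduli of curves \cite{Gi}. Weight
polytopes for the torus that rescales simple summands are computed in
\cite{DLY}, for the Chow form of a given spherical variety. To our
knowledge, the reducedness test of Proposition \ref{bounded} and the
stability computation of Section \ref{stability} are new.

The proof is complete at the end of Section \ref{existence}. In Section 5
we show that our presentation also leads quickly to two further results of
\cite{AB}: the finiteness of the number of orbits in the main part, and the
rationality of the irreducible components. Only there do we use the
finiteness theorem of \cite{AB-III}.

\section{Algebras with reductive group action}

\subsection{Preliminaries}\label{prelim}

We work over an algebraically closed field $k$ of characteristic $0$.
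Schemes are Noetherian $k$-schemes. Varieties are separated, reduced,
connected and of finite type; they may be reducible. Whatever we prove
about a single algebra or variety holds over any algebraically closed
extension of $k$, and will be applied to geometric fibers without comment.

Let $G$ be a connected reductive group, $B$ a Borel subgroup, and $U$ its
unipotent radical. Put $\tG=\bG_m\times G$ and $\tB=\bG_m\times B$. A
\emph{weight} is an element $\lambda$ of the character group $\tLambda$ of
$\tB$; its restriction to $\bG_m$ is its \emph{degree} $|\lambda|\in\bZ$.
If $\lambda$ is dominant, then $V(\lambda)$ denotes the corresponding
simple $\tG$-module.

A \emph{$\tG$-algebra} is a finitely generated commutative algebra $R$ with
a rational action of $\tG$; it is graded by the action of $\bG_m$.
\emph{Eigenvectors} are non-zero eigenvectors of $\tB$, unless another group
is named. Those of weight $\lambda$ span the space $R^U_\lambda$, and we put
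$$
\Sigma(R)=\{\lambda \mid R^U_\lambda\neq0\},\qquad
R_{(\lambda)}=\bigoplus_{n\ge0}R^U_{n\lambda}.
$$
We call $\Sigma(R)$ the \emph{weight set}, and we grade $R_{(\lambda)}$ by
$n$. If $R$ is \emph{multiplicity-free}, that is, $\dim R^U_\lambda\le1$ for
all $\lambda$, then $e_\lambda$ denotes an eigenvector of weight
$\lambda\in\Sigma(R)$. The \emph{weight group} $\tLambda(Y)$ of an
irreducible $\tG$-variety $Y$ consists of the weights of eigenvectors in
$k(Y)$.

The following facts are classical, see \cite{Gr,Po,Ti}.

\smallskip\noindent
(a) Taking $U$-invariants of a given weight is exact on $\tG$-modules, and
every $\tG$-module is spanned by the translates of its eigenvectors. The
nilradical and the minimal primes of $R$ are $\tG$-ideals. Hence $R$ is
reduced if no eigenvector is nilpotent, and $R\ne0$ is a domain if no
product of two eigenvectors is zero.

\smallskip\noindent
(b) The algebras $R^U$ and $R_{(\lambda)}$ are finitely generated. If
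$R\to R'$ is a finite homomorphism of $\tG$-algebras, then
$R_{(\lambda)}\to R'_{(\lambda)}$ is finite.

\smallskip\noindent
(c) Let $R$ be a domain and $Y=\Spec R$. Then $\Sigma(R)$ generates the
group $\tLambda(Y)$, and $R$ is normal if $R^U$ is. Moreover, $R$ is
multiplicity-free if and only if $Y$ has a dense $\tB$-orbit. In that case
$Y$ has finitely many $\tB$-orbits, and an eigenvector in $k(Y)$ is
determined by its weight up to a scalar.

\begin{lemma}\label{ray}
Let $R\to R'$ be a finite homomorphism of $\tG$-algebras, and suppose that
$\Sigma(R')$ contains all positive multiples of $\lambda$. Then, for some
$n\ge1$, an element of $R^U_{n\lambda}$ has non-nilpotent image in $R'$.
\end{lemma}

\begin{proof}
Otherwise, by (b), the image of $R_{(\lambda)}$ is finite-dimensional, and
hence so is $R'_{(\lambda)}$. But the latter is non-zero in every degree.
\end{proof}

\begin{lemma}\label{sum}
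Let $I$, $J$ be $\tG$-ideals of a multiplicity-free algebra. Then each
eigenvector of $I+J$ lies in $I$ or in $J$. If $I$ and $J$ are radical, then
so is $I+J$.
\end{lemma}

\begin{proof}
The space $(I+J)^U_\lambda=I^U_\lambda+J^U_\lambda$ has dimension at most
$1$, whence the first assertion. For the second one, apply the first to
powers of eigenvectors and use (a).
\end{proof}

\subsection{Three general theorems}

We now state the remaining results that will be quoted. A $G$-variety is
\emph{spherical} if it is normal and has a dense $B$-orbit.

\begin{theorem}[{\cite{Br-II}}]\label{vanishing}
If $L$ is a globally generated invertible sheaf on a projective spherical
variety $X$, then $H^i(X,L)=0$ for all $i\ge1$.
\end{theorem}

\begin{theorem}[{\cite{HS,AB-III}}]\label{hilb}
Let $E$ be the symmetric algebra of a finite-dimensional $\tG$-module placed
in positive degrees, and let $\Sigma$ be a set of dominant weights. To a
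scheme $S$, assign the set of quotient $\cO_S$-$\tG$-algebras $\cR$ of
$\cO_S\otimes E$ such that $\cR^U_\lambda$ is invertible for
$\lambda\in\Sigma$, and zero otherwise. This functor is represented by a
projective scheme $\Hilb_\Sigma(E)$.
\end{theorem}

Indeed, by \cite[Lemma 1.6, Theorem 1.7]{AB-III} it is represented by a
closed subscheme of the multigraded Hilbert scheme of a polynomial ring on
generators of $E^U$. That scheme is projective since the grading is
positive \cite[Corollary 1.2]{HS}.

Next, let a torus $H$ act on a projective scheme $Z$, and let $\varphi$ be
an equivariant morphism from $Z$ to the projectivization of an $H$-module.
The \emph{weight polytope} $\Delta(z)$ of a geometric point $z$ is the
convex hull of the weights of those linear forms which are $H$-eigenvectors
and do not vanish at $\varphi(z)$. Under Segre products of such morphisms,
weight polytopes add.

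\begin{theorem}[{\cite[Theorems 1.10, 1.19, 2.1]{MFK}}]\label{git}
Assume that $\varphi$ is finite. Let $\theta$ be a character of $H$ which is
an interior point of every $\Delta(z)$ that contains it. Then
$\{z\mid\theta\in\Delta(z)\}$ is an invariant open subscheme of $Z$. It has
a universal categorical quotient by $H$, which is a projective scheme, and
the geometric fibers of the quotient map are the orbits.
\end{theorem}

Here interiors are taken in the whole space of real characters. The
assumption says that all semistable points are stable, for the ample sheaf
$\varphi^*\cO(1)$ twisted by $\theta$.

\section{Stable spherical varieties}

From now on we fix a subgroup $\Gamma$ of $\tLambda$ and a
finite-dimensional $G$-module $V$. We view $P=\Sym(V^*)$ as a $\tG$-algebra
with $V^*$ in degree $1$, so that $\bP(V)=\Proj P$.

\subsection{Stable algebras}

In this section, we recall the definition from \cite{AB} and we introduce
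its algebraic counterpart. A reduced scheme of finite type is
\emph{semi-normal} if every finite bijective morphism from a reduced scheme
onto it is an isomorphism. This property is local, and it holds for normal
schemes \cite[Section I.7.2]{Ko}.

Let $f:X\to\bP(V)$ be a finite $G$-morphism, and $L=f^*\cO(1)$. The
\emph{section ring} $R(X,L)=\bigoplus_{n\ge0}H^0(X,L^n)$ is a $\tG$-algebra,
finite over $P$.

\begin{definition}\label{ssv}
The pair $(X,f)$ is a \emph{multiplicity-free stable spherical variety over
$\bP(V)$ with weights in $\Gamma$}, or an \emph{SSV} for short, if:

\smallskip\noindent
(i) $X$ is a semi-normal variety.

\smallskip\noindent
(ii) $X$ is a finite union of spherical $G$-orbits.

\smallskip\noindent
(iii) The weight group of $\Spec R(Y,L)$ is a direct summand of $\Gamma$, for
each orbit closure $Y\subseteq X$.

\smallskip\noindent
(iv) $R(X,L)$ is multiplicity-free.
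\end{definition}

\begin{definition}
A set of weights $\Sigma$ is \emph{saturated} if $\Sigma\subseteq\Gamma$ and,
for all $\lambda\in\Gamma$ and $n\ge1$, we have $\lambda\in\Sigma$ if and only
if $n\lambda\in\Sigma$.

A \emph{stable algebra} is a reduced multiplicity-free $\tG$-algebra
$R=k\oplus\bigoplus_{n\ge1}R_n$ with saturated weight set, together with a
finite homomorphism of $\tG$-algebras $P\to R$.
\end{definition}

\begin{proposition}\label{proj}
Let $R$ be a stable algebra, $X=\Proj R$, and $f:X\to\bP(V)$ the associated
finite morphism. Then:

\smallskip\noindent
(i) $X$ is semi-normal, $H^0(X,L^n)=R_n$, and $H^i(X,L^n)=0$, for all
$i,n\ge1$.

\smallskip\noindent
(ii) If $X$ is non-empty and connected, then $(X,f)$ is an SSV.
\end{proposition}

\begin{proof}
The quotient of $R$ by a proper radical $\tG$-ideal is again stable, since
$e_\lambda^n$ is a non-zero multiple of $e_{n\lambda}$. So we may prove (i)
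by Noetherian induction, the case $R=k$ being trivial.

Suppose first that $R\ne k$ is a domain. Then $R^U$ is the algebra of the
monoid $\Sigma(R)$. By saturation, $\Sigma(R)=\Gamma\cap C$ for a rational
polyhedral cone $C\subseteq\Gamma\otimes\bR$. Thus $R^U$ is normal. By (c),
$R$ is normal and $X$ is spherical. Since $R(X,L)$ is finite over $R$ with the
same fraction field, it equals $R$. Now (i) follows from Theorem
\ref{vanishing}. Note also that the weight group of $\Spec R$ is the
intersection of $\Gamma$ with the linear span of $C$, which is a direct
summand of $\Gamma$.

If $R$ is not a domain, let $I$ be a minimal prime and let $J$ be the
intersection of the other ones. We have an exact sequence
$$
0\to R\to R/I\oplus R/J\to R/(I+J)\to0 .
$$
By Lemma \ref{sum}, the induction hypothesis applies to all three quotients.
They define reduced subschemes $X_1$, $X_2$, $X_{12}$ of $X$, and the sequence
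$$
0\to L^n\to L^n|_{X_1}\oplus L^n|_{X_2}\to L^n|_{X_{12}}\to0
$$
is exact. For $n\ge1$, its second map is surjective on global sections, with
kernel $R_n$. This gives the assertions on cohomology. For $n=0$, the
sequence shows that $X$ is obtained by gluing $X_1$ and $X_2$ along $X_{12}$.
Let $p:X'\to X$ be finite and bijective, with $X'$ reduced. Then $p$ has
sections over $X_1$ and $X_2$. They agree at all points of the reduced scheme
$X_{12}$, so they glue to a section of $p$. This section is a surjective
closed immersion into $X'$, hence an isomorphism. This proves (i).

By (c), $X$ has finitely many $B$-orbits. Each $G$-orbit closure is
$\Proj R/\mathfrak p$ for a prime $\tG$-ideal $\mathfrak p$, and the case of a
domain applies to it. Together with (i), this yields (ii).
\end{proof}

\subsection{Section rings}

We now prove the converse.

\begin{proposition}\label{section}
The section ring of an SSV is a stable algebra.
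\end{proposition}

\begin{proof}
Let $R=R(X,L)$. Only the saturation of $\Sigma(R)$ needs proof. The cone
$\tX=\Spec R$ is the union of its vertex and of a $\bG_m$-bundle over $X$.
So it has finitely many $\tG$-orbits, and $\tLambda(Y)$ is a direct summand
of $\Gamma$ for each orbit closure $Y\subseteq\tX$. Every eigenvector is
non-zero on some $Y$; hence $\Sigma(R)$ is contained in $\Gamma$ and is closed
under positive multiples. It remains to extract roots of eigenvectors.

Let $Y_1\subseteq Y$ be orbit closures in $\tX$, let $\bar Y$ be the
normalization of $Y$, and let $Y_1'\subseteq\bar Y$ be the reduced preimage of
$Y_1$. We claim that \emph{$Y_1'$ is irreducible and maps birationally to
$Y_1$}. By (c), the algebra $k[\bar Y]$ is multiplicity-free with weights in
$\Gamma$, hence so is its quotient $k[Y_1']$. By Lemma \ref{ray}, each
eigenvector $e_\mu$ of $k[Y_1']$ has a power in the domain $k[Y_1]$. So
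$k[Y_1']$ is a domain, by (a). Moreover, $\tLambda(Y_1)$ contains a positive
multiple of $\mu\in\Gamma$, and hence contains $\mu$. Thus $e_\mu\in k(Y_1)$
for all $\mu$, which proves the claim. By equivariance, $Y_1'\to Y_1$ is an
isomorphism over the open orbit. As $Y_1$ is arbitrary, $\bar Y\to Y$ is
bijective.

Now let $\lambda\in\Gamma$, and let $s\in R$ be an eigenvector of weight
$n\lambda$, where $n\ge1$. Consider the orbit closures $Y$ such that
$s|_Y\ne0$. By Lemma \ref{sum}, $s$ does not vanish identically on their
intersection. So we may assume that $s(x_0)=1$ at a point $x_0$ common to all
of them. For each such $Y$ we have $n\lambda\in\tLambda(Y)$, whence
$\lambda\in\tLambda(Y)$. Therefore $s|_Y=t_Y^n$ for an eigenvector
$t_Y\in k(Y)$ of weight $\lambda$. It is regular on $\bar Y$, and so defines a
function on the set $Y$. We normalize it by $t_Y(x_0)=1$. On the other orbit
closures, we put $t_Y=0$.

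If $Y_1\subseteq Y$, then $t_Y$ restricts to $t_{Y_1}$. This is clear if
$s|_{Y_1}=0$. Otherwise, by the claim, both functions are $n$-th roots of $s$
in the domain $k[\bar Y_1]$, and they agree at $x_0$. So the $t_Y$ glue to a
function $t$ on the set $\tX$, of weight $\lambda$. Its graph is the union of
the images of the finitely many $\bar Y$ in $\tX\times\bA^1$. It is therefore
closed, and its projection to $\tX$ is finite and bijective. As $X$ is
semi-normal, $t$ is regular along every local section of the $\bG_m$-bundle.
Being homogeneous, $t$ is a section of $L^{|\lambda|}$. Thus
$\lambda\in\Sigma(R)$.
\end{proof}

\section{Families}

\subsection{Families of SSV's}

As in \cite[Section 3.2]{AB}, a \emph{family of SSV's} over a scheme $S$ is a
finite $G$-morphism $\cX\to\bP(V)\times S$ such that $\pi:\cX\to S$ is flat
and its geometric fibers are SSV's. We write $\cL$ for the pull-back of
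$\cO(1)$, and $\cM(S)$ for the set of isomorphism classes of such families.

A \emph{family of stable algebras} is a finitely generated
$\cO_S$-$\tG$-algebra $\cR=\cO_S\oplus\bigoplus_{n\ge1}\cR_n$ with an
equivariant homomorphism $\cO_S\otimes P\to\cR$, such that the $\cR_n$ are
locally free and the geometric fibers are stable algebras. Then $\cR$ is
finite over $\cO_S\otimes P$, because $\Proj(\cR/V^*\cR)$ is empty. The
decomposition $\cR=\bigoplus_\lambda\cR^U_\lambda\otimes V(\lambda)$ commutes
with base change and each $\cR^U_\lambda$ is locally free. So the weight set
of the fibers is constant on each connected component of $S$.

\begin{proposition}\label{families}
The functor $\Proj$ is an equivalence, compatible with base change, from the
families of stable algebras $\cR$ such that $\Proj\cR\to S$ has non-empty
connected geometric fibers, to the families of SSV's.
\end{proposition}

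\begin{proof}
By Proposition \ref{proj}, $\Proj\cR$ is a family of SSV's. Conversely, let
$\cX$ be a family of SSV's. By Propositions \ref{section} and \ref{proj},
$\cL^n$ has no higher cohomology on the fibers for $n\ge1$. So $\pi_*\cL^n$ is
locally free and commutes with base change. Hence
$\cR(\cX)=\cO_S\oplus\bigoplus_{n\ge1}\pi_*\cL^n$ is a family of stable
algebras, and $\Proj\cR(\cX)=\cX$. Finally, the natural map
$\cR\to\cR(\Proj\cR)$ is an isomorphism on fibers by Proposition \ref{proj},
and hence an isomorphism.
\end{proof}

\subsection{Boundedness}

Choose eigenvectors $a_1,\dots,a_q$ of positive degrees which generate the
algebra $P^U$, and let $\chi_1,\dots,\chi_q$ be their weights. For
$J\subseteq\{1,\dots,q\}$, put
$$
\Gamma_J=\Gamma\cap\sum_{j\in J}\bQ_{\ge0}\,\chi_j .
$$
By Gordan's lemma, each monoid $\Gamma_J$ has a finite set of non-zero
generators. Let $F$ be the union of these sets. It is a finite set of dominant
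weights of positive degrees, chosen in terms of $V$ and $\Gamma$ alone.

The next statement applies to algebras that are not assumed to be reduced.

\begin{proposition}\label{bounded}
Let $R$ be a multiplicity-free $\tG$-algebra, finite over $P$, whose weight
set $\Sigma$ is saturated. Then:

\smallskip\noindent
(i) $\Sigma$ is a union of monoids $\Gamma_J$. In particular, there are only
finitely many possibilities for $\Sigma$.

\smallskip\noindent
(ii) If none of the $e_\lambda$, $\lambda\in F\cap\Sigma$, is nilpotent, then
$R$ is reduced, and is generated as a $k$-algebra by its submodules
$V(\lambda)$, $\lambda\in F\cap\Sigma$.
\end{proposition}

\begin{proof}
Let $\mu\in\Sigma$. By Lemma \ref{ray}, some monomial in the $a_j$, of weight a
positive multiple of $\mu$, is not nilpotent in $R$. Choose a prime ideal
$\mathfrak p$ of $R$ which does not contain it, and let
$J=\{j\mid a_j\notin\mathfrak p\}$. Then $\mu\in\Gamma_J$.

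For any $\lambda\in\Gamma_J$, some positive multiple $n\lambda$ is the weight
of a monomial $b$ in the $a_j$, $j\in J$. Since $b\notin\mathfrak p$, we have
$n\lambda\in\Sigma$, whence $\lambda\in\Sigma$. So
$\mu\in\Gamma_J\subseteq\Sigma$, which proves (i).

Under the assumption of (ii), let $\lambda\in F\cap\Gamma_J$. Then
$e_\lambda^n$ is non-zero and has the same weight as $b$. So it is a non-zero
multiple of $b$, and $e_\lambda\notin\mathfrak p$. Write $\mu$ as a sum of
elements of $F\cap\Gamma_J$. The corresponding product of the $e_\lambda$ is
not in $\mathfrak p$; thus it spans $R^U_\mu$ and is not nilpotent. As $\mu$ is
arbitrary, (ii) follows from (a).
\end{proof}

\section{Moduli}

\subsection{A projective parameter scheme}

Fix a union $\Sigma$ of monoids $\Gamma_J$, containing a non-zero weight. It is
saturated. Write $F\cap\Sigma=\{\lambda_1,\dots,\lambda_r\}$, choose highest
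weight vectors $x_i\in V(\lambda_i)$, and put
$$
W=\bigoplus_{i=1}^rV(\lambda_i),\qquad E=P\otimes\Sym(W),\qquad
Z=\Hilb_\Sigma(E).
$$
The torus $H=\bG_m^r$ acts on $E$ by rescaling the summands of $W$, and hence
acts on the projective scheme $Z$. The weights of $H$ in $E$ lie in $\bN^r$.
The subspace of weight $0$ is $P$, and the weight of $x_i$ is the $i$-th basis
vector $\varepsilon_i$.

A geometric point $z$ of $Z$ is a quotient algebra $R_z$ of $E$ (after
extension of scalars), multiplicity-free with weight set $\Sigma$. We say that
$z$ is \emph{good} if $R_z$ is a stable algebra in which $x_1,\dots,x_r$ are
all non-zero.

For each $\mu\in\Sigma$, the universal invertible quotient of $E^U_\mu$ defines
an $H$-morphism
$$
\varphi_\mu:Z\to\Proj\Sym(E^U_\mu).
$$
Its weight polytope $\Delta_\mu(z)$ is the convex hull of the weights of those
$H$-eigenvectors of $E^U_\mu$ which are non-zero in $R_z$. This is a non-empty
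lattice polytope, contained in $[0,|\mu|]^r$.

\subsection{Stability}\label{stability}

In this section, we show that the good points are the stable points, and also
the semistable points, for a suitable linearization.

By (b), we may choose $N\ge1$ such that each algebra $E_{(N\lambda_i)}$ is
generated in degree $1$. The same then holds for its quotient
$P_{(N\lambda_i)}$. Put $\Delta_i(z)=\Delta_{N\lambda_i}(z)$.

\begin{lemma}\label{polytopes}
(i) If $z$ is good, then each $\Delta_i(z)$ contains $0$ and $N\varepsilon_i$.

\smallskip\noindent
(ii) If each $\Delta_i(z)$ contains $0$, and no coordinate hyperplane contains
all of them, then $z$ is good.
\end{lemma}

\begin{proof}
(i) Since $R_z$ is reduced, $x_i^N$ is non-zero in $R_z$; so
$N\varepsilon_i\in\Delta_i(z)$. By Lemma \ref{ray}, the image of
$P_{(N\lambda_i)}$ in $R_z$ is non-zero in some positive degree, and hence in
degree $1$; so $0\in\Delta_i(z)$.

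(ii) As $0\in\Delta_i(z)$, the line $(R_z)^U_{N\lambda_i}$ lies in the image of
$P$. This line contains $x_i^N$. So $x_i$ and its translates are integral over
$P$, and $R_z$ is finite over $P$.

The algebra $(R_z)_{(N\lambda_i)}$ is generated in degree $1$ and has
dimension $1$ in each degree. So it is a polynomial ring, and no non-zero
element of $(R_z)^U_{N\lambda_i}$ is nilpotent. Now fix $j$. By assumption,
some $E^U_{N\lambda_i}$ contains an $H$-eigenvector $b$ which is non-zero in
$R_z$ and whose weight has positive $j$-th coordinate. Then $b$ is not
nilpotent in $R_z$, and it lies in the ideal generated by the translates of
$x_j$. Thus $x_j$ is not nilpotent in $R_z$. By Proposition \ref{bounded},
$R_z$ is reduced.
\end{proof}

By (a), the morphisms $\varphi_\mu$ separate the points of $Z$. Since
$Z\times Z$ is Noetherian, this already holds when $\mu$ runs over some finite
subset $F'$ of $\Sigma$. Choose integers
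$$
c>\sum_{\mu\in F'}|\mu|,\qquad m>rc,
$$
and put $\theta=(c,\dots,c)$. Let $\varphi$ be the Segre product of the
$\varphi_\mu$, $\mu\in F'$, and of $m$ copies of each $\varphi_{N\lambda_i}$.
It is proper and injective, hence finite. Its weight polytopes are
$$
\Delta(z)=\Delta'(z)+m\sum_{i=1}^r\Delta_i(z),\quad\text{where}\quad
\Delta'(z)=\sum_{\mu\in F'}\Delta_\mu(z)\subseteq[0,c)^r .
$$

\begin{proposition}\label{stable}
If $z$ is good, then $\theta$ is an interior point of $\Delta(z)$. Otherwise,
$\theta\notin\Delta(z)$.
\end{proposition}

\begin{proof}
If $z$ is good, choose $p\in\Delta'(z)$. By Lemma \ref{polytopes}(i),
$\Delta(z)$ contains the cube $p+[0,mN]^r$, which has $\theta$ in its interior.

If $z$ is not good, then Lemma \ref{polytopes}(ii) leaves two cases. In the
first one, some lattice polytope $\Delta_i(z)$ does not contain $0$. Then the
sum of the coordinates is at least $1$ on $\Delta_i(z)$, and hence at least
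$m>rc$ on $\Delta(z)$. In the second case, some coordinate vanishes on all the
$\Delta_i(z)$. Then it is less than $c$ on $\Delta(z)$. In both cases,
$\theta\notin\Delta(z)$.
\end{proof}

\subsection{Existence of a projective moduli scheme}\label{existence}

We can now prove the theorem of Alexeev and Brion.

\begin{theorem}\label{main}
The functor $\cM$ is coarsely represented by a projective scheme $M$.
\end{theorem}

\begin{proof}
The weight set is locally constant in families, and it takes finitely many
values by Proposition \ref{bounded}(i). So it is enough to treat the subfunctor
$\cM_\Sigma$ of families with a given weight set $\Sigma$.

By Proposition \ref{stable} and Theorem \ref{git}, the good points form an open
subscheme of $Z$, which has a projective quotient by $H$. Over this subscheme,
the $\Proj$ of the universal algebra is flat and proper with reduced geometric
fibers. The number of connected components of these fibers is therefore locally
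constant \cite[15.5.7]{EGA}. Let $Z^0$ be the open and closed invariant
subscheme where this number is $1$. Then
$$
M_\Sigma:=Z^0/H
$$
is a union of connected components of the quotient, and hence is projective.

We view families of SSV's as families of algebras, by Proposition
\ref{families}. A \emph{frame} of a family $\cR$ over $S$ with weight set
$\Sigma$ is a choice of generators of the invertible sheaves
$\cR^U_{\lambda_1},\dots,\cR^U_{\lambda_r}$. Frames exist locally for the
Zariski topology, and any two of them differ by a unique element of $H(S)$.
Sending $x_i$ to the $i$-th generator, we extend $\cO_S\otimes P\to\cR$ to an
equivariant homomorphism $\cO_S\otimes E\to\cR$. The latter is surjective on
geometric fibers by Proposition \ref{bounded}(ii), hence surjective. So it
defines an $S$-point of $Z^0$. Conversely, the $x_i$ form a frame of the
universal algebra over $Z^0$. Thus $Z^0$ represents the functor of framed
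families, and $H$ acts by changing the frame.

Given any family over $S$, the local morphisms to $Z^0$ obtained from frames
therefore glue to a morphism $S\to M_\Sigma$. This defines a natural
transformation $\cM_\Sigma\to\Hom(-,M_\Sigma)$. It is bijective over any
algebraically closed field $K$, since both sides are then $Z^0(K)/H(K)$.

Finally, let $\psi:\cM_\Sigma\to\Hom(-,M')$ be a natural transformation, where
$M'$ is a scheme. Its value on the universal family is a morphism $Z^0\to M'$.
This morphism is $H$-invariant, as the two pull-backs of the family to
$H\times Z^0$ are isomorphic. So it factors uniquely through $M_\Sigma$. Since
every family is locally a pull-back of the universal one, the resulting
morphism $M_\Sigma\to M'$ induces $\psi$.
\end{proof}

\subsection{Examples}

We make the quotient explicit in two small cases.

\medskip\noindent
1) \emph{Conics.}

Let $G=\bG_m$ and $\Gamma=\bZ^2$, and let $V^*$ have a basis $u_0,u_1,u_2$ of
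$G$-weights $0,1,2$. We may take $F=\{(1,0),(1,1),(1,2)\}$; let $\Sigma$ be the
monoid that it generates. The good points are the algebras
$$
k[x_0,x_1,x_2]/(x_0x_2-\beta x_1^2),\qquad u_i\mapsto\gamma_ix_i,
$$
where $\gamma_0\gamma_2\ne0$ and $(\beta,\gamma_1)\ne(0,0)$. The quotient by
$H=\bG_m^3$ is $\bP^1$, with coordinates $[\beta\gamma_0\gamma_2:\gamma_1^2]$.
The point $\beta=0$ is a pair of lines. The point $\gamma_1=0$ is a double cover
of a line: this is the limit obtained by a ramified base change in the
introduction of \cite{AK}. The double line itself occurs in $Z$, where it is
unstable.

\medskip\noindent
2) \emph{Quadrics for $\SL(2)$.}

Let $V$ be the space of binary quadratic forms. Then $P^U$ has two generators,
of weights $(1,2)$ and $(2,0)$; the second one is the discriminant $\delta$.
Let $\Gamma$ and $\Sigma$ be the group and the monoid generated by
$F=\{(1,0),(1,2)\}$. Then $W=kx\oplus V^*$. The good points are the algebras
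$\Sym(W)/(\delta-\beta x^2)$, where $V^*$ maps to $W$ by a scalar $\gamma$, and
$\beta\gamma\ne0$. They form one $H$-orbit, with isotropy group of order $2$.
So $M_\Sigma$ has a single point, the double cover
$\bP^1\times\bP^1\to\bP^2$.

\section{Complements}

\subsection{Variants of the moduli problem}

The proof of Theorem \ref{main} identifies the stack of SSV's with weight set
$\Sigma$ with the quotient stack $[Z^0/H]$.

It also covers the SSV's over a closed $G$-subscheme of $\bP(V)$, considered in
\cite[Section 5.3]{AB}. Indeed, a family factors through this subscheme if and
only if its equations of positive degree map to zero in $\cR$. This condition
defines a closed $H$-subscheme of $Z$, to which Theorem \ref{git} applies
equally well.

\subsection{Group actions and rationality}

In this section, we recover \cite[Theorem 4.3.2]{AB}, with a maximal torus in
place of the full automorphism group, and the rationality assertion of
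\cite[Theorem 4.3.4]{AB}. Like the original proofs, ours relies on
\cite[Corollary 3.3]{AB-III}: \emph{a finite-dimensional module over a connected
reductive group contains only finitely many irreducible multiplicity-free closed
invariant subvarieties, up to equivariant linear automorphisms.} For the
$\tG$-module $W^*$, the group of these automorphisms is $H$.

The group $\GL(V)^G$ acts on $Z^0$ and commutes with $H$, so it acts on $M$. The
\emph{main part} of $M$ is the closure of the locus of irreducible varieties.

\begin{theorem}
(i) A maximal torus $T_V$ of $\GL(V)^G$ has only finitely many orbits in the
main part of $M$.

\smallskip\noindent
(ii) Every irreducible component of $M$, with its reduced structure, is
rational.
\end{theorem}

\begin{proof}
Put $Z_W=\Hilb_\Sigma(\Sym W)$ and $\bL=\Hom^{\tG}(V^*,W)$. A pair $(Y,\gamma)$
in $Z_W\times\bL$ yields a quotient $E\to\Sym(W)\to k[Y]$. This defines an
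$H$-morphism $Z_W\times\bL\to Z$; let $\Omega$ be the preimage of $Z^0$. If $z$
is good, then $W$ embeds into $R_z$ and generates it, so that $W$ contains the
part of degree $1$. Hence $z$ comes from a unique pair. Thus the morphism
$\Omega\to M_\Sigma$ identifies the closed points of $M_\Sigma$ with the
$H$-orbits in $\Omega$.

(i) The space $\bL$ is a direct sum of multiplicity spaces of distinct simple
submodules of $V$. So the weights of $T_V$ in $\bL$ are linearly independent,
and $T_V$ has finitely many orbits there. The irreducible varieties $Y$ form
finitely many $H$-orbits. Hence the irreducible SSV's form finitely many
$T_V$-orbits. Finally, the closure of a torus orbit has finitely many orbits,
as its normalization is a toric variety.

(ii) As in \cite[Section 4.3]{AB}, we vary the gluing of irreducible components.
Let $Y\in Z_W$ be reduced, with components $Y_1,\dots,Y_l$ and corresponding
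weight sets $\Sigma_1,\dots,\Sigma_l$. For $\mu\in\Sigma$, let $I_\mu$ be the
hyperplane of $\Sym(W)^U_\mu$ formed by the equations of $Y$. Given
$h=(h_j)\in H^l$, consider the reduced union $h*Y=\bigcup_jh_jY_j$. Its space of
equations of weight $\mu$ is the intersection of the $h_jI_\mu$ over those $j$
such that $\mu\in\Sigma_j$. So $h*Y$ lies in $Z_W$ if and only if
$$
h_jI_\mu=h_{j'}I_\mu\quad\text{whenever }\mu\in\Sigma_j\cap\Sigma_{j'} .
$$
These conditions define a closed subgroup $H_Y$ of $H^l$, containing the diagonal
$H$. The hyperplanes $h_jI_\mu$ form subbundles over $H_Y$. Their $G$-translates
span an ideal at each point, and hence a sheaf of ideals since $H_Y$ is reduced.
So $h\mapsto h*Y$ is a morphism $H_Y\to Z_W$. Its fibers are the cosets of the
closed subgroup $K_Y$ defined by $h_jI_\mu=I_\mu$ for all $j$ and all
$\mu\in\Sigma_j$.

By multiplicity-freeness, the $\Sigma_j$ are distinct, and hence so are the
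$H$-orbits of the $Y_j$. There are finitely many possibilities for this set of
orbits. Therefore $M_\Sigma$ is covered by the images of finitely many maps
$(h,\gamma)\mapsto(h*Y,\gamma)$, each defined on an open subset of some
$H_Y\times\bL$. Given an irreducible component $M'$ of $M_\Sigma$, one connected
component of one $H_Y\times\bL$ then maps dominantly to $M'$.

Choose a basis of $H$-eigenvectors in $\bL$, and let $\bG_m^d\subseteq\bL$ be the
corresponding open torus. After a translation in $H_Y$, we obtain a dominant
rational map from the torus $H_Y^0\times\bG_m^d$ to $M'$. Its fibers are the
cosets of the closed subgroup generated by $K_Y\cap H_Y^0$ and by the image of
$H$. So an open subset of the quotient torus maps injectively and dominantly to
$M'$. In characteristic zero, such a map is birational.
\end{proof}

\end{document}
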